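\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\id}{\operatorname{id}}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\inthom}{\mathcal{H}om}
\newcommand{\Tran}{\mathcal{T}ran}
\newcommand{\Prop}{\mathbf{Prop}}
\newcommand{\Operad}{\mathbf{Operad}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lis}[1]{\langle #1\rangle}

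\title{On the closed monoidal category of props}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hackney and Robertson that colored
props form a bicomplete, closed symmetric monoidal category whose tensor
product extends that of Boardman and Vogt. The argument uses neither graphs
nor comonadicity. Its one computation shows that natural transformations
form a prop. Associativity, coherence, and the comparison with operads are
all deduced from that computation.
\end{abstract}
\maketitle

\section{Introduction}

Hackney and Robertson \cite{hr} proved that the category of colored props is
complete and cocomplete, that it is closed symmetric monoidal, and that its
tensor product extends the Boardman--Vogt tensor product of operads. This
note contains a short proof of these statements (Theorem~\ref{T:bicomplete},
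Theorem~\ref{T:closed}, and Proposition~\ref{P:bv}), for the same tensor
product and the same internal hom. Apart from the Yoneda lemma, the only
result we quote is Mac Lane's coherence theorem.

Props go back to Mac Lane \cite{catalg}. They describe structures, such as
bialgebras, whose operations have several inputs and several outputs, and
the tensor product describes two such structures which commute with each
other. The proof in \cite{hr} is modeled on the work of Elmendorf and
Mandell \cite{em} on operads. Colimits are obtained from those of permutative
categories by a comonadicity theorem. The tensor product is built from free
props, which are constructed by an induction over decorated graphs.
Associativity rests on an enriched hom-tensor adjunction, which in turn
requires a prop of bilinear maps and three lemmas reducing naturality to
generators. For the pentagon the reader is referred to \cite{em}.

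We need none of these steps. Colimits and tensor products have evident
presentations, and to use a presentation one need not know which expressions
it identifies. We then check that the internal hom is a prop
(Lemma~\ref{L:key}), a fact which the original proof also requires. Since
the structure of this prop is componentwise, a multilinear map in any number
of variables can be curried. It follows that all bracketings of a tensor
product represent the same functor, and the coherence axioms are read off on
pure tensors, as for modules over a commutative ring. Since interchange is
symmetric in its two variables, the same lemma also gives the reduction to
generators used in the comparison with operads.

The individual tools are known, and our contribution is to show how little
is needed once they are combined. The definitions of natural transformation
and bilinear map are those of \cite{hr}. Presentations of props are standard;
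see \cite{bcr} and \cite[5.33]{fs} for one color, and \cite{caviglia} for a
general approach to colimits with varying colors. The currying argument in
Proposition~\ref{P:bracket} is that of Weber \cite[Lemma 3.4]{weber}, and
belongs to Hermida's theory of representable multicategories \cite{hermida}.
Gambino, Garner, and Vasilakopoulou \cite{ggv} use closed and representable
multicategories, in a double-categorical setting, to construct the tensor
products of categories and of operads. A symmetric monoidal structure on
properads is obtained by generators and relations in
\cite[Theorem 4.6]{hry}. Hadzihasanovic \cite{had} relates the tensor
product of props to a smash product, and cites \cite{hr} for its closed
symmetric monoidal structure.

As in the theorems of \cite{hr}, our props have \emph{sets} of operations.
The introduction of that paper also mentions enriched props, with a view to
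the simplicial ones studied in \cite{hr2}. We deduce the simplicial case in
appendix~\ref{S:simplicial}.

\subsection{Props and shuffles}
A \emph{permutative category} is a strict monoidal category, with product
$\oplus$ and unit $\varnothing$, together with natural maps
$\gamma_{a,b}\colon a\oplus b\to b\oplus a$ satisfying
\[
\gamma_{b,a}\gamma_{a,b}=\id,\qquad
\gamma_{a,\varnothing}=\id,\qquad
\gamma_{a,b\oplus c}=(\id_b\oplus\gamma_{a,c})(\gamma_{a,b}\oplus\id_c).
\]

\begin{defn}
A \emph{prop} $\cT$ is a small permutative category whose objects are the
finite lists $a=\lis{a_1,\dots,a_n}$ in a set $\col\cT$ of \emph{colors},
with $\oplus$ given on objects by concatenation. Its morphisms are called
\emph{operations}. A \emph{map} of props is a functor which takes colors to
colors and strictly preserves $\oplus$, $\varnothing$, and $\gamma$. We write
$\Prop$ for the resulting category.\footnote{This form of the definition is
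given in \cite[\S2]{hr}. The vertical and horizontal compositions of that
paper are $\circ$ and $\oplus$, the empty horizontal composite is
$\id_\varnothing$, and the symmetric groups act by composition with
shuffles.}
\end{defn}

A \emph{wide subprop} is a set of operations which contains every $\id_a$
and $\gamma_{a,b}$ and is closed under $\circ$ and $\oplus$. A set of
operations \emph{generates} $\cT$ if no proper wide subprop contains it.

We use the coherence theorem \cite[XI.1]{cwm} in the following form. Each
reordering of the summands of $x_1\oplus\dots\oplus x_n$ is realized by a
composite of sums of identities and instances of $\gamma$, and this composite
depends only on the permutation of the indices. We call it a \emph{shuffle}.
Shuffles are natural in the objects $x_i$ and are preserved by maps of props.

\subsection{Generators and relations}
Let $C$ be a set, and let $G$ be a set of \emph{generators}, each having a
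list in $C$ as its source and another as its target. \emph{Terms} are the
formal expressions built from the generators and the symbols $\id_a$,
$\gamma_{a,b}$ by means of $\oplus$ and, where source and target match,
$\circ$. Two terms are \emph{parallel} if they have the same source and the
same target. Let $E$ be a set of pairs of parallel terms, called
\emph{relations}.

A function $u\colon C\to\col\cT$, together with an operation $ua\to ub$ for
each generator $a\to b$, gives every term a value in the prop $\cT$. We call
these data a \emph{model} in $\cT$ if the two sides of each relation have the
same value.

\begin{lem}\label{L:present}
There is a prop with color set $C$, generated by the image of $G$, whose maps
to any prop $\cT$ correspond by restriction to the models in $\cT$.
\end{lem}
\begin{proof}
As the monoid of objects is fixed, each instance of an axiom for permutative
categories is an equation between parallel terms. Take the least equivalence
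relation on terms which contains these equations and $E$ and is compatible
with $\circ$ and $\oplus$. Its classes are the operations of a prop in which
the relations hold. Given a model in $\cT$, the relation of being parallel
with the same value is another equivalence relation with these properties.
So evaluation descends to a map of props. It is the only map extending the
model, since every operation is represented by a term.
\end{proof}

\subsection{Free props on operads and megagraphs}\label{S:operads}
The operations of $\cT$ with a single output color form a colored symmetric
operad $U\cT$. Its composition is
$\phi\circ(\phi_1\oplus\dots\oplus\phi_n)$, and permutations act by
precomposition with shuffles. Given an operad $\cO$, apply
Lemma~\ref{L:present} to its colors and operations, with relations saying
that identities, composition, and permutations are preserved. A model in
$\cT$ is an operad map $\cO\to U\cT$. Thus $U\colon\Prop\to\Operad$ has a
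left adjoint $F$, and $F\cO$ is generated by the operations of $\cO$.

The free prop on a megagraph in the sense of \cite{hr} exists for the same
reason: take its arrows as generators, with relations identifying the
symmetric group actions with composition by shuffles. We will not use this
prop, and we do not reprove its description by decorated graphs.

\section{Props admit all limits and colimits}

\begin{thm}\label{T:bicomplete}
Every small diagram in $\Prop$ has a limit and a colimit.
\end{thm}
\begin{proof}
Let $k\mapsto\cT_k$ be the diagram. The limit has color set
$\lim_k\col\cT_k$. For lists $a,b$ in this set, with projections $a^k,b^k$,
its set of operations $a\to b$ is $\lim_k\cT_k(a^k,b^k)$. The structure is
defined componentwise, and the universal property is that of limits of sets.

For the colimit let $C=\colim_k\col\cT_k$, with structure maps $\iota_k$.
Take a generator $\iota_k\phi\colon\iota_ka\to\iota_kb$ for each $k$ and each
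operation $\phi\colon a\to b$ of $\cT_k$. Impose the relations saying that
each $\iota_k$ preserves $\id$, $\gamma$, $\circ$, and $\oplus$, and that
$\iota_\ell(u\phi)=\iota_k\phi$ for each map $u\colon\cT_k\to\cT_\ell$ of the
diagram. A model is exactly a cocone, so Lemma~\ref{L:present} gives the
colimit.
\end{proof}

\section{Props form a closed symmetric monoidal category}

\subsection{Natural transformations form a prop}
Fix props $\cS$ and $\cT$. A list $f=\lis{f_1,\dots,f_p}$ of maps
$\cS\to\cT$ and a list $c=\lis{c_1,\dots,c_n}$ of colors of $\cS$ determine
an array of colors $f_ic_j$. We write $f[c]$ for this array read by columns,
and
\[
\tau\colon f[c]=\bigoplus_j\bigoplus_i f_ic_j
\longrightarrow\bigoplus_i\bigoplus_j f_ic_j
\]
for the shuffle which transposes it. For an operation $\psi\colon c\to d$ of
$\cS$, put
\[
f[\psi]=\tau^{-1}\circ(f_1\psi\oplus\dots\oplus f_p\psi)\circ\tau
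\colon f[c]\to f[d].
\]

Given two lists of maps $f$ and $g$, a \emph{transformation}
$\xi\colon f\to g$ is any family of operations $\xi_s\colon f[s]\to g[s]$
indexed by $s\in\col\cS$. These are the operations of a prop
$\Tran(\cS,\cT)$ whose colors are the maps $\cS\to\cT$. Its structure is
\begin{align*}
(\eta\circ\xi)_s&=\eta_s\circ\xi_s, & (\id_f)_s&=\id_{f[s]},\\
(\xi\oplus\xi')_s&=\xi_s\oplus\xi'_s, & (\gamma_{f,f'})_s&=\gamma_{f[s],f'[s]},
\end{align*}
and the axioms hold because they hold in each component. Write
$\xi[c]=\xi_{c_1}\oplus\dots\oplus\xi_{c_n}$. We say that $\xi$ is
\emph{natural at} $\psi\colon c\to d$ if the square
\begin{equation}\label{E:natural}
\vcenter{\xymatrix@C=3pc{
f[c]\ar[r]^{\xi[c]}\ar[d]_{f[\psi]} & g[c]\ar[d]^{g[\psi]}\\
f[d]\ar[r]_{\xi[d]} & g[d]
}}
\end{equation}
commutes. With its four transpositions written out, this is the naturality
octagon of \cite[\S3.1]{hr}.

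\begin{lem}\label{L:key}
For each operation $\psi$ of $\cS$, the transformations natural at $\psi$
form a wide subprop of $\Tran(\cS,\cT)$.
\end{lem}
\begin{proof}
We have $\id_f[c]=\id$ and $(\eta\circ\xi)[c]=\eta[c]\circ\xi[c]$, which
takes care of identities and composites. For any lists $f,f'$ of maps and
$c$ of colors, let
\[
\sigma\colon(f\oplus f')[c]=\bigoplus_j\bigl(f[c_j]\oplus f'[c_j]\bigr)
\longrightarrow f[c]\oplus f'[c]
\]
be the shuffle which moves the summands $f[c_j]$ to the front. Then
\begin{align*}
\sigma\circ(f\oplus f')[\psi]\circ\sigma^{-1}&=f[\psi]\oplus f'[\psi],\\
\sigma\circ(\xi\oplus\xi')[c]\circ\sigma^{-1}&=\xi[c]\oplus\xi'[c],\\
\sigma\circ\gamma_{f,f'}[c]\circ\sigma^{-1}&=\gamma_{f[c],f'[c]}.
\end{align*}
The first equation holds because, by coherence, the transposition for
$f\oplus f'$ is $(\tau\oplus\tau)\circ\sigma$. The second is the naturality
of $\sigma$. In the third, both sides are the shuffle which exchanges the
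blocks $f[c]$ and $f'[c]$.

Now apply $\sigma$ at the four corners of \eqref{E:natural}. The square for
$\xi\oplus\xi'$ becomes the sum of the squares for $\xi$ and $\xi'$, so it
commutes if they do. The square for $\gamma_{f,f'}$ becomes the naturality
square of $\gamma$ for the operations $f[\psi]$ and $f'[\psi]$ of $\cT$.
\end{proof}

The transformations which are natural at every $\psi$ therefore form a prop,
which we denote by $\inthom(\cS,\cT)$.

\subsection{Multilinear maps of props}
Let $\cR_1,\dots,\cR_n$ be props, where $n\geq1$. A tuple $(x_1,\dots,x_n)$
is \emph{admissible} if each $x_i$ is a color or an operation of $\cR_i$ and
at most one of them is an operation.

\begin{defn}\label{D:multi}
A \emph{multilinear map} $\chi\colon(\cR_1,\dots,\cR_n)\to\cT$ assigns a
color of $\cT$ to each tuple of colors, and an operation of $\cT$ to each
other admissible tuple, subject to two conditions.
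\begin{enumerate}
\item[(a)] Fixing colors in all variables but one gives a map of props.
\item[(b)] Fix colors in all variables but two, and omit them from the
notation. Any operations $\phi\colon a\to b$ and $\psi\colon c\to d$ in the
two remaining variables \emph{interchange}, meaning that
\begin{multline}\label{E:interchange}
\Bigl(\bigoplus_\ell\chi(\phi,d_\ell)\Bigr)\circ\tau^{-1}\circ
\Bigl(\bigoplus_i\chi(a_i,\psi)\Bigr)\circ\tau\\
=\tau^{-1}\circ\Bigl(\bigoplus_k\chi(b_k,\psi)\Bigr)\circ\tau\circ
\Bigl(\bigoplus_j\chi(\phi,c_j)\Bigr).
\end{multline}
\end{enumerate}
The set of such maps is denoted $\Mult(\cR_1,\dots,\cR_n;\cT)$.
\end{defn}

For $n=1$ these are the maps of props, and for $n=2$ they are the bilinear
maps of \cite[\S3.2]{hr}. Multilinearity is preserved by composition with
maps of props, in the target or in any variable.

Equation \eqref{E:interchange} has two features on which we rely. First, it
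is exactly the square \eqref{E:natural} for the transformation
\[
\chi(\phi,-)\colon\lis{\chi(a_i,-)}_i\to\lis{\chi(b_k,-)}_k.
\]
Second, composing it with $\tau$ on the left and $\tau^{-1}$ on the right
gives the same equation with the two variables exchanged. So multilinearity
does not depend on the order of the variables.

\begin{prop}\label{P:curry}
The formula $\hat\chi(x_1,\dots,x_n)=\chi(x_1,\dots,x_n,-)$ defines a
bijection, natural in the $\cR_i$,
\[
\Mult(\cR_1,\dots,\cR_n,\cS;\cT)\cong
\Mult(\cR_1,\dots,\cR_n;\inthom(\cS,\cT)).
\]
\end{prop}
\begin{proof}
The colors of $\Tran(\cS,\cT)$ are the maps $\cS\to\cT$, and its structure is
componentwise. Hence the formula matches the assignments $\chi$ satisfying
(a) with the assignments $\hat\chi$ into $\Tran(\cS,\cT)$ satisfying (a).
Condition (b) for $\chi$ in the pairs $(\cR_i,\cS)$ says that $\hat\chi$
takes values in $\inthom(\cS,\cT)$. Condition (b) for $\chi$ in a pair
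$(\cR_i,\cR_j)$, with the color $s$ in the last variable, is the component at
$s$ of the same condition for $\hat\chi$.
\end{proof}

\subsection{Tensor products and their coherence}
Let $\cR\otimes\cS$ be the prop with the following presentation. Its colors
are the pairs $r\otimes s\in\col\cR\times\col\cS$. Its generators are
\[
\phi\otimes s\colon\lis{a_i\otimes s}_i\to\lis{b_k\otimes s}_k,\qquad
r\otimes\psi\colon\lis{r\otimes c_j}_j\to\lis{r\otimes d_\ell}_\ell,
\]
for all colors $r,s$ and operations $\phi\colon a\to b$ of $\cR$ and
$\psi\colon c\to d$ of $\cS$. Its relations are the equations required by (a)
and (b) of $\chi(x,y)=x\otimes y$. By Lemma~\ref{L:present}, the assignment
$u\mapsto u(-\otimes-)$ is a bijection
\begin{equation}\label{E:universal}
\Hom(\cR\otimes\cS,\cT)\cong\Mult(\cR,\cS;\cT).
\end{equation}
This is the universal property of the tensor product in \cite[\S3.3]{hr}. It
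makes $\otimes$ a functor, with $(u\otimes v)(x\otimes y)=ux\otimes vy$.

Let $\cW$ be any bracketing of $\cR_1\otimes\dots\otimes\cR_n$. An admissible
tuple determines a color or operation $x_1\otimes\dots\otimes x_n$ of $\cW$,
bracketed in the same way, which we call a \emph{pure tensor}.

\begin{prop}\label{P:bracket}
Evaluation on pure tensors is a bijection
\[
\Hom(\cW,\cT)\cong\Mult(\cR_1,\dots,\cR_n;\cT),
\]
natural in $\cT$.
\end{prop}
\begin{proof}
We claim that $\chi\mapsto\chi(-\otimes-,-,\dots,-)$ is a well-defined
bijection
\[
\Mult(\cR\otimes\cS,\cQ_1,\dots,\cQ_m;\cT)\to
\Mult(\cR,\cS,\cQ_1,\dots,\cQ_m;\cT).
\]
For $m=0$ this is \eqref{E:universal}. For $m>0$, apply
Proposition~\ref{P:curry} to the last variable on both sides. This turns the
claim into the one for $m-1$, with target $\inthom(\cQ_m,\cT)$. Since the
order of the variables is immaterial, a tensor product in any position can be
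split in this way. Starting from $\Hom(\cW,\cT)=\Mult(\cW;\cT)$, split the
products in $\cW$ one at a time.
\end{proof}

Let $\cI$ be the prop presented by one color $*$ with no generators or
relations, so that $\Hom(\cI,\cT)\cong\col\cT$.

\begin{thm}\label{T:closed}
The category $\Prop$ is closed symmetric monoidal, with product $\otimes$,
unit $\cI$, and internal hom $\inthom$.
\end{thm}
\begin{proof}
By \eqref{E:universal} and Proposition~\ref{P:curry} we have
\[
\Hom(\cR\otimes\cS,\cT)\cong\Hom(\cR,\inthom(\cS,\cT))
\]
naturally in $\cR$, so $-\otimes\cS$ has right adjoint $\inthom(\cS,-)$. For
$\cR=\cI$ the right side is $\Hom(\cS,\cT)$, and the bijection is restriction
along $*\otimes-\colon\cS\to\cI\otimes\cS$. This map is thus an isomorphism
by the Yoneda lemma. By Proposition~\ref{P:bracket}, any two bracketings and
orderings of the same factors represent the same functor, so they are related
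by an isomorphism which matches pure tensors. We obtain isomorphisms
\begin{align*}
(\cQ\otimes\cR)\otimes\cS&\to\cQ\otimes(\cR\otimes\cS), &
(x\otimes y)\otimes z&\mapsto x\otimes(y\otimes z),\\
\cR\otimes\cS&\to\cS\otimes\cR, & x\otimes y&\mapsto y\otimes x,\\
\cS&\to\cI\otimes\cS, & x&\mapsto *\otimes x,\\
\cS&\to\cS\otimes\cI, & x&\mapsto x\otimes *,
\end{align*}
the last being a composite of the preceding two.

By Proposition~\ref{P:bracket}, two maps out of an iterated tensor product
are equal if they agree on pure tensors. The formulas therefore show that
these isomorphisms are natural and that the symmetry is an involution. They
also give the pentagon, the hexagon, and the triangle (written with the unit
isomorphisms in the direction above), since both sides of these axioms are,
respectively,
\begin{align*}
((w\otimes x)\otimes y)\otimes z&\mapsto w\otimes(x\otimes(y\otimes z)),\\
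(x\otimes y)\otimes z&\mapsto y\otimes(z\otimes x),\\
x\otimes y&\mapsto x\otimes(*\otimes y).\qedhere
\end{align*}
\end{proof}

The enriched adjunction
$\inthom(\cR\otimes\cS,\cT)\cong\inthom(\cR,\inthom(\cS,\cT))$ is now a
consequence, as both props represent $\Mult(-,\cR,\cS;\cT)$.

We finish with the Boardman--Vogt tensor product \cite{bv,em}. By its
definition, an operad map $\cO\otimes_{BV}\cP\to U\cT$ consists of operad
maps $\chi(-,s)\colon\cO\to U\cT$ and $\chi(r,-)\colon\cP\to U\cT$, for all
colors $s$ of $\cP$ and $r$ of $\cO$, which agree on the colors $\chi(r,s)$
and satisfy
\begin{equation}\label{E:bv}
\chi(\phi,s)\circ\Bigl(\bigoplus_i\chi(a_i,\psi)\Bigr)\circ\tau
=\chi(r,\psi)\circ\Bigl(\bigoplus_j\chi(\phi,c_j)\Bigr)
\end{equation}
for all operations $\phi\colon a\to r$ of $\cO$ and $\psi\colon c\to s$ of
$\cP$.

\begin{prop}\label{P:bv}
For operads $\cO$ and $\cP$ there is a natural isomorphism
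$F(\cO\otimes_{BV}\cP)\cong F\cO\otimes F\cP$.
\end{prop}
\begin{proof}
By adjunction, two families of operad maps which agree on colors amount to an
assignment $\chi\colon(F\cO,F\cP)\to\cT$ satisfying (a). Transposing a single
row or column is the identity, so \eqref{E:bv} is \eqref{E:interchange} for
generators $\phi$ of $F\cO$ and $\psi$ of $F\cP$. Suppose that it holds. For
fixed $\psi$, the operations which interchange with $\psi$ form a wide
subprop of $F\cO$, namely the preimage under
$\hat\chi\colon F\cO\to\Tran(F\cP,\cT)$ of the one in Lemma~\ref{L:key}. So
each generator $\psi$ interchanges with every $\phi$. The same argument with
the variables exchanged shows that each $\phi$ interchanges with every
$\psi$. Thus \eqref{E:bv} is equivalent to (b), and
\[
\Hom(F(\cO\otimes_{BV}\cP),\cT)\cong\Mult(F\cO,F\cP;\cT)
\cong\Hom(F\cO\otimes F\cP,\cT)
\]
naturally in $\cO$, $\cP$, and $\cT$.
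\end{proof}

\appendix

\section{Props enriched in simplicial sets}\label{S:simplicial}

A prop enriched in simplicial sets is a simplicial object $\cT_\bullet$ of
$\Prop$ whose structure maps are the identity on colors. Maps of such props
are maps of simplicial objects.

\begin{prop}
Props enriched in simplicial sets form a bicomplete, closed symmetric
monoidal category.
\end{prop}
\begin{proof}
The color set of a limit, colimit, or tensor product in $\Prop$ is the limit,
colimit, or product of the color sets. Performed degreewise, these
constructions therefore keep the colors constant. Theorems~\ref{T:bicomplete}
and~\ref{T:closed} then give everything except the internal hom.

Let the colors of $\inthom(\cS_\bullet,\cT_\bullet)$ be the maps
$\cS_\bullet\to\cT_\bullet$. An operation $f\to g$ in degree $n$ is a family
of operations $\xi_s\colon f[s]\to g[s]$ of $\cT_n$ such that, for every
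$\theta\colon[m]\to[n]$, the transformation $\theta^*\xi$ between the degree
$m$ parts of $f$ and $g$ lies in $\inthom(\cS_m,\cT_m)$. These families are
closed under the simplicial operators, and by Lemma~\ref{L:key} they form a
prop in each degree.

Given bilinear maps $\chi_n\colon(\cR_n,\cS_n)\to\cT_n$ commuting with the
simplicial operators, we have $\theta^*\hat\chi_n(\phi)=\hat\chi_m(\theta^*\phi)$,
which is natural by Proposition~\ref{P:curry}. So the $\hat\chi_n$ define a
map $\cR_\bullet\to\inthom(\cS_\bullet,\cT_\bullet)$. Conversely, taking
$\theta=\id$ and applying Proposition~\ref{P:curry} in each degree shows that
every such map comes from a unique family $(\chi_n)$. By \eqref{E:universal},
these families are the maps $\cR_\bullet\otimes\cS_\bullet\to\cT_\bullet$.
\end{proof}

\end{document}
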